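\documentclass[twocolumn,amsmath,amssymb,aps]{revtex4}
\newcommand{\gd}{\dot{\gamma}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Transition rates far from equilibrium: exact results for a sheared system with inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the high-shear transition rates of a chain of Newtonian rotors that has served, in its massless limit, as a numerical test of invariants predicted by a strain-conditioned path ensemble. With inertia included, we prove that the exit-rate invariant holds at high shear rate, with an explicit error bound independent of system size. The product invariant fails by a factor that grows without limit, because transitions against the flow obey a Boltzmann-like law containing the half-derivative of the potential. For a general sheared Langevin system, at any shear rate, an exact identity fixes the total error of the conditioned ensemble in terms of the viscosity.
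\end{abstract}

\maketitle

Polymer melts, surfactant solutions and dense suspensions change their structure when made to flow, and under steady shear they can separate into bands that recall coexisting equilibrium phases \cite{olmsted}. At equilibrium, detailed balance ties the rates of the underlying rearrangements to energies. One would like equally definite rules for a flowing material. Here we derive such rules from the equations of motion of an interacting model with inertia.

A well-known candidate theory weights each phase-space path $\Gamma$ of the equilibrium system by its total strain, $p_\Gamma\propto p^{\rm eq}_\Gamma\exp\nu\gamma_\Gamma$ \cite{evans04,simha}. It is an instance of the conditioned ensembles of large-deviation theory \cite{jacksollich,chetrite}. It implies that shear leaves unchanged both the difference between the exit rates of two microstates and the product of any forward and reverse rates \cite{baule}. Evans, Simha, Baule and Olmsted \cite{esbo} simulated a chain of massless rotors and found these invariants closely obeyed. They suggested that the remaining discrepancies might come from the finite size of their states, and expected the theory to apply with inertia too.

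Simulations of a Hamiltonian chain later gave similar agreement \cite{knezevic}. However, Jack and Evans \cite{jackevans} showed that the conditioned ensemble is symmetric under combined reflection and time reversal (PT), whereas a driven system generally is not. Agozzino and Dill \cite{agozzino} attributed the mismatch to missing constraints. The thermostatted chain with inertia has been studied by simulation and mean-field approximation \cite{xy}. These works leave open how large the theory's error is, which invariants survive, and what replaces those that do not.

We begin with the size of the error. Consider any system with coordinates ${\bf q}$ and momenta ${\bf p}$ obeying
\begin{equation}
\dot{\bf p}=-\nabla V-\mathsf{Z}\dot{\bf q}+F{\bf e}+\sqrt{2T\mathsf{Z}}\,\boldsymbol{\xi}.
\label{general}
\end{equation}
Here $k_B=1$, $\boldsymbol{\xi}$ is unit white noise, and the stress $F$ is conjugate to the strain ${\bf e}\cdot{\bf q}$. The constant friction matrix $\mathsf{Z}\ge0$ may act only at the walls, provided that ${\bf e}$ lies in its range. We assume that some reflection preserves the unforced dynamics and reverses ${\bf e}$. Using the pseudo-inverse $\mathsf{Z}^+$, define $1/\zeta={\bf e}\cdot\mathsf{Z}^+{\bf e}$ and ${\bf u}=\zeta\mathsf{Z}^+{\bf e}$. Then $\zeta$ is the viscosity that the system would have if $V$ vanished.

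Let paths of duration $t$ start from equilibrium. The force only shifts the mean of the noise, so Girsanov's formula \cite{ks} gives their distribution:
\begin{align}
\ln\frac{p^F_\Gamma}{p^{\rm eq}_\Gamma}&=\frac{F}{2T\zeta}\left(\zeta\gamma_\Gamma+K_\Gamma\right)-\frac{F^2t}{4T\zeta},
\label{girsanov}\\
K_\Gamma&={\bf u}\cdot\Delta{\bf p}+\int_0^t{\bf u}\cdot\nabla V\,dt'.\nonumber
\end{align}
The quantity $K$ is a time-symmetric, or frenetic \cite{maes}, term, and it is odd under PT. Projecting Eq.~(\ref{general}) onto ${\bf u}$ gives $\av{\zeta\gamma+K}_F=Ft$.

Now let $p^\nu$ be the equilibrium ensemble exponentially biased in the strain and in any other PT-even quantities, such as the time-integrated energy. Choose its multipliers so that their averages equal those in $p^F$. We measure distance by the symmetrized relative entropy \cite{jeffreys}, ${\cal D}(p,p')=\av{\ln(p/p')}_p-\av{\ln(p/p')}_{p'}$. Every matched quantity cancels from ${\cal D}(p^F,p^\nu)$, and PT symmetry gives $\av{K}_\nu=0$. Hence ${\cal D}(p^F,p^\nu)=F\av{K}_F/2T\zeta$. Equation~(\ref{girsanov}) also gives ${\cal D}(p^F,p^{\rm eq})=F^2t/2T\zeta$. In terms of the measured viscosity $\eta=Ft/\av{\gamma}_F$,
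\begin{equation}
\frac{{\cal D}(p^F,p^\nu)}{{\cal D}(p^F,p^{\rm eq})}=1-\frac{\zeta}{\eta}.
\label{identity}
\end{equation}
This holds for all stresses, masses, interactions and durations. Conditioning removes exactly the fraction $\zeta/\eta$ of the distance between equilibrium and the driven state, and further PT-even constraints remove no more. Individual rates may, however, depend on rare paths that Eq.~(\ref{identity}) does not control.

We therefore turn to the model of Ref.~\cite{esbo}, keeping the moment of inertia $I>0$. A ring of $L\ge4$ rotors is twisted at rate $\gd>0$ per rotor by Lees--Edwards boundary conditions \cite{lees}. Gap $j$ has relative angle $x_j$ and velocity $v_j=\gd+w_j$, and transmits a torque $U'(x_j)+v_j-\sqrt{2T}\xi_j$. White noise is the continuous-time limit of the random torques used in that work. Newton's laws become
\begin{equation}
\dot{x}_j=\gd+w_j,\quad \dot{w}=-\B\,[\,w+U'(x)-\sqrt{2T}\xi\,],
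\label{eom}
\end{equation}
where $(\B w)_j=(2w_j-w_{j-1}-w_{j+1})/I$ and $\sum_jw_j=0$. The potential $U$ is smooth, even and $2\pi$-periodic, with zero mean, and $M=\max|U'|$. Steady-state averages include an average over the boundary offset $\varphi=\sum_jx_j$.

The potential of Ref.~\cite{esbo}, $U=-\cos x-\cos4x$, has four wells $a,b,c,d$ in order of increasing $x$, with $a$ at the origin and $d$ the mirror image of $b$. To count transitions we place a \emph{gate} $[z_-,z_+]$, of width $\ell$, across each barrier, using mirror-image gates on mirror-image barriers. Let $J^\pm$ be the frequencies of complete forward and backward passages through a gate, so that $J^+-J^-=J\equiv\gd/2\pi$. With $P_a$ the occupancy of well $a$, the rates are $\omega_{ab}=J^+/P_a$, $\omega_{ba}=J^-/P_b$, and so on. Taking $\ell=0$ counts every crossing of a barrier top. Gates that stretch between well bottoms give the counting rule of Ref.~\cite{knezevic}.

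Label the gates $ab$ and $bc$ by 1 and 2, and their images by $\bar1$ and $\bar2$. The three ratios tested in Ref.~\cite{esbo} are then
\begin{align}
R_0&=\frac{\omega_{ba}+\omega_{bc}}{\omega_{da}+\omega_{dc}}
=\frac{P_d}{P_b}\,\frac{J+J_1^-+J_2^-}{J+J_{\bar1}^-+J_{\bar2}^-},\nonumber\\
R_1&=\frac{\omega_{ab}\,\omega_{ba}}{\omega_{ad}\,\omega_{da}}
=\frac{P_d}{P_b}\,\frac{J_1^+J_1^-}{J_{\bar1}^+J_{\bar1}^-},
\label{ratios}
\end{align}
and $R_2=\omega_{bc}\omega_{cb}/\omega_{dc}\omega_{cd}$, which has the form of $R_1$ with gate 2. The PT operation $x(t)\to-x(-t)$ exchanges $b$ with $d$, and each gate with its image, while preserving the direction of motion. The conditioned ensemble therefore gives $R_0=R_1=R_2=1$ \emph{exactly}, however large the wells are. The true dynamics obeys the following laws instead.

\begin{enumerate}
\item Let $2\pi P_0$ be the width of well $b$, and $\ell>0$ that of the narrowest gate. For all $L$, $I$, $T$ and $\gd>M/2P_0$,
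\begin{equation}
|\ln R_0|\le\ln\frac{2P_0\gd+M}{2P_0\gd-M}+\frac{\pi(2T/I+M^2)}{\ell\,\gd^2}.
\label{law1}
\end{equation}

\item As $\gd\to\infty$ at fixed $L$, $I$ and $T$, any gate has
\begin{equation}
\ln\frac{J^-}{J^-_{\rm free}}=\frac{\sqrt{I\gd}}{T}\,{\cal W}+O(\gd^{1/3}).
\label{law2}
\end{equation}
Here $J^-_{\rm free}$, the value for $U=0$, is independent of the gate's position, and
\begin{align}
{\cal W}={}&\sqrt{\pi/6}\;U^{(1/2)}(z_+)\nonumber\\
&+\sqrt{2\ell}\int_0^1(1-u)\,U'(x_*(u))\,du,
\label{Wdef}
\end{align}
with $x_*(u)=z_+-\ell(3u^2-2u^3)$. The half-derivative of the potential is
\begin{equation}
U^{(1/2)}(z)=\int_0^\infty\frac{U'(z-y)}{\sqrt{\pi y}}\,dy.
\label{half}
\end{equation}

\item In the same limit, a gate of zero width at $z$ has, with vanishing relative error,
\begin{align}
J^-&\simeq\Big(\frac{T}{\pi I}\Big)^{3/2}\frac{\Lambda^2}{\gd^2}\,e^{-E(z)/T},
\label{law3}\\
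E(z)&=\frac{I\gd^2}{4}-\sqrt{\frac{\pi I\gd}{6}}\,U^{(1/2)}(z)+\frac{17}{27}U(z),\nonumber
\end{align}
where $\Lambda=\int_0^{2\pi}e^{-U/3T}dx/2\pi$.
\end{enumerate}
Since $J^+=J+J^-$ and the distribution of angles becomes uniform, these laws determine all eight rates at high shear, with no adjustable parameter.

We first prove the law for exit rates. For $U=0$, the steady state $\mu$ has uniform angles and Gaussian $w$ with covariance $T\B$. Write the true steady state as $h\mu$. If ${\cal L}$ generates Eq.~(\ref{eom}), integration by parts gives its adjoint with respect to $\mu$:
\begin{align}
{\cal L}^\dagger={}&-v\cdot\nabla_x-[\B(w-U')]\cdot\nabla_w\nonumber\\
&+T(\B\nabla_w)^2-U'\cdot w/T.
\label{adjoint}
\end{align}
Let $\Sigma=\av{U'(x_0)}$ be the elastic stress. Since $\av{U'(x_0)v_0}=\av{dU/dt}=0$, we have $\gd\Sigma=-\av{U'(x_0)w_0}$. Now use $\av{{\cal L}\ln h}=0$, together with ${\cal L}\ln h={\cal L}h/h-T|\B\nabla_w\ln h|^2$ and $\int{\cal L}h\,d\mu=\av{{\cal L}^\dagger1}$. This gives
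\begin{equation}
T^2\av{|\B\nabla_w\ln h|^2}=L\gd\Sigma.
\end{equation}
Gaussian integration by parts shows that $T\B\nabla_w\ln h$ and $w$ have the same mean at given $x$. By Jensen's inequality, the mean $\bar w(x_0)$ of $w_0$ at given $x_0$ therefore obeys $\av{\bar w^2}\le\gd\Sigma$. But also $\gd\Sigma=-\av{U'\bar w}\le M\av{\bar w^2}^{1/2}$, so
\begin{equation}
\av{\bar w^2}\le\gd\Sigma\le M^2.
\label{stress}
\end{equation}

The density $\rho$ of $x_0$ carries a constant current, $\rho\,(\gd+\bar w)=\gd/2\pi$. Hence $\int|\rho-1/2\pi|\,dx=\av{|\bar w|}/\gd\le M/\gd$, and both $P_b$ and $P_d$ lie within $M/2\gd$ of $P_0$. Next, stationarity of $w\cdot\B^{-1}w$ gives $\av{w_0^2}=2T/I+\gd\Sigma$, where $\B$ is inverted on the subspace $\sum_jw_j=0$. Each backward passage covers a distance $\ell$, so
\begin{equation}
\ell J^-\le\av{\max(-v_0,0)}\le\frac{\av{w_0^2}}{4\gd}\le\frac{2T/I+M^2}{4\gd}.
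\end{equation}
Substituting these bounds into Eq.~(\ref{ratios}) proves Eq.~(\ref{law1}). No assumption about correlations between gaps was needed.

Next we turn to the products of rates. Laws 2 and 3 are proved in the supplementary material; their mechanism is as follows. A gap can reverse only after being brought to rest from the speed $\gd$. Along the most probable such history its position, a short time $s$ before it stops at $z$, is $z-3\gd s^2/2I$. The potential reweights this history by roughly $\exp(\gd\int U'ds/T)$. The integrand oscillates and cancels, except during the last interval of length $\sim\sqrt{I/\gd}$. Substituting $y=3\gd s^2/2I$ then produces the half-derivative. The second term of Eq.~(\ref{Wdef}) comes from the return trip through the gate.

Unlike $U$, its half-derivative is not even: the half-derivative of $\cos kx$ is $\sqrt{k}\cos(kx+\pi/4)$. Applying law 2 to gate $k=1,2$ and its image gives
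\begin{align}
\lim_{\gd\to\infty}\frac{T\ln R_k}{\sqrt{I\gd}}={}&\sqrt{\frac\pi6}\left[U^{(1/2)}(z_+)-U^{(1/2)}(-z_-)\right]\nonumber\\
&+\sqrt{2\ell}\int_0^1U'(x_*(u))\,du.
\label{product}
\end{align}
For the four-well potential, the gates between well bottoms are $[0,1.508]$ and $[1.508,\pi]$. Each term on the right is then close to $0.8$, so that $\ln R_{1,2}\approx1.6\sqrt{I\gd}/T$.

For gates of zero width, law 3 says more. The barrier tops $z_1\approx0.832$ and $z_2\approx2.399$ satisfy $\sin z+4\sin4z=0$. There $U^{(1/2)}(z)-U^{(1/2)}(-z)=\sqrt2(\sin z+2\sin4z)=\sin z/\sqrt2$, and so
\begin{equation}
R_k=[1+o(1)]\exp\left(\frac{\sin z_k}{T}\sqrt{\frac{\pi I\gd}{12}}\right),\quad k=1,2.
\label{sharp}
\end{equation}
With either counting rule, any non-zero inertia thus makes both product ratios diverge, while $R_0\to1$. Equation~(\ref{sharp}) also supplies a replacement invariant, $R_1^{\sin z_2}/R_2^{\sin z_1}\to1$, which contains neither $T$ nor $I$.

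It remains to explain why the massless chain behaves so much better. At $I=0$ all gaps carry the same torque. If this tends to a constant $F$ as $L\to\infty$, each gap diffuses in the tilted potential $U-Fx$. The supplementary material proves this at all shear rates for large $T$, and at all $T$ for $\gd>3M+10M^2/T$. The steady state of such a diffusion is classical \cite{risken}. With $H(x)=\int_x^\infty e^{[U(y)-Fy]/T}dy$,
\begin{equation}
\rho=-\frac{JH}{TH'},\qquad J^\pm=\frac{J\,H(z_\mp)}{H(z_-)-H(z_+)},
\label{massless}
\end{equation}
where normalization of $\rho$ fixes $F$. To obtain $J^+$, note that trajectories in the gate that last touched $z_-$ have a stationary density equal to $\rho$ at $z_-$ and to zero at $z_+$. Its constant flux is $J^+$, and $J^-$ follows in the same way.

Let $\Delta U=\max U-\min U$. Each of $\rho/J$ and $J^\pm/J$ is within a factor $e^{\Delta U/T}$ of its value for $U=0$ at the same $F$. So all three ratios obey $|\ln R_k|\le6\Delta U/T$, \emph{whatever the shear rate}. As $\gd\to\infty$, Laplace's method gives $R_0\to1$ and $R_{1,2}\to\exp\{2[U(z_+)-U(z_-)]/T\}$. Strong noise therefore guarantees agreement of the kind seen in Ref.~\cite{esbo}, even far from equilibrium.

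Our results have limits. The right-hand sides of laws 2 and 3 contain no $L$, but we have not shown that their errors are uniform in $L$. At intermediate shear rates with inertia we have Eqs.~(\ref{identity}), (\ref{law1}) and (\ref{stress}), but no formula for the rates. At low temperature and moderate shear, Eq.~(\ref{massless}) assumes a steady torque. At high shear, however, the status of the invariants in this model is settled. The exit-rate invariant concerns typical motion and survives inertia. The product invariant concerns rare reversals, whose probability depends on the potential all along the approach to the barrier.

\bigskip
\begin{center}{\bf Supplementary material}\end{center}

Below, $L$, $I$, $T$ and $U$ are fixed. The positive constants $C$ and $\kappa$ may change from line to line, but never depend on $\gd$. A random vector $X$ is called sub-Gaussian if $\av{e^{\kappa|X|^2}}\le C$. We also use the norm $\|X\|=\inf\{k:\av{e^{|X|/k}}\le2\}$. It is bounded for sub-Gaussian variables and their squares, and $\|X\|\to0$ implies that all moments of $e^X-1$ tend to zero. Norms in $L^p(\mu)$ are written $\|\cdot\|_p$, and $\lambda$ is the smallest non-zero eigenvalue of $\B$.

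In the steady state, integrating Eq.~(\ref{eom}) gives
\begin{equation}
w=g+r,\quad r(t)=-\int_{-\infty}^t\B e^{-\B(t-s)}U'(x(s))\,ds,
\label{split}
\end{equation}
where $|r|\le C$ and $g$ is the stationary Gaussian process for $U=0$. Its covariance is $\av{g_j(s)g_0(0)}=(2T/I)\chi_j(|s|)$, with $\chi_j(s)=\frac I2(\B e^{-\B s})_{j0}$. The function $\chi_0$ decreases from unity, and $|\chi_j|\le\chi_0$. At $s=0$ we have $\chi_{\pm1}=-1/2$, and $\chi_j=0$ for more distant gaps. Hence $m_j=1-\chi_j\ge\kappa$ for $j\ne0$. Since $(I\B)^2_{00}=6$ and $(I\B)^3_{00}=20$,
\begin{equation}
m_0(s)=3s/I-5s^2/I^2+O(s^3).
\label{m0}
\end{equation}

The density $h$ is smooth by H\"ormander's theorem, and ${\cal L}^\dagger h=0$. The Feynman--Kac formula \cite{ks} gives a representation of McLennan's type \cite{mclennan},
\begin{equation}
h(x,w)=\av{e^{G}h(Y(t))},\quad G=-\frac1T\int_0^tU'(X)\cdot W\,ds.
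\label{fk}
\end{equation}
The backward process $Y=(X,W)$ starts at $(x,w)$ and obeys $\dot X_j=-\gd-W_j$ and $\dot W=-\B[W-U'(X)-\sqrt{2T}\xi]$. It follows that
\begin{equation}
TG=\sum_j\Big[U(X_j(t))-U(x_j)+\gd\int_0^tU'(X_j)\,ds\Big].
\label{G}
\end{equation}

\emph{A. Relaxation.} Call an initial distribution tame if $\varphi$ is uniform and $w$ is sub-Gaussian. We show that, for each $p<\infty$:

(i) after a time $t_1$ independent of $\gd$, either dynamics takes a tame distribution to one with density bounded in $L^p(\mu)$;

(ii) $\|h-1\|_p\to0$ as $\gd\to\infty$.

First let $U=0$, so that $\gd$ merely translates the angles. Starting from $(x,w)$, the velocity at time $t$ is Gaussian, with mean $e^{-\B t}w$ and covariance $T\B(1-e^{-2\B t})$. Given this velocity, the angles form a wrapped Gaussian on a torus of fixed $\varphi$, with covariance growing like $2Tt$. The density relative to $\mu$ at that $\varphi$ therefore tends to unity in $L^p$, and its $p$th moment is at most $C\exp(Ce^{-2\lambda t}|w|^2)$ for large $t$. Averaging over a tame distribution and using Jensen's inequality, the free density $k_t$ obeys $\|k_t-1\|_p\to0$ uniformly in $\gd$.

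The potential shifts the noise by a bounded amount, so its Girsanov weight $Z$ has $\av{Z^q}_{\rm free}\le e^{Cq^2t}$. The $p$th moment of the interacting density is at most $\av{k_t^{p-1}Z^p}_{\rm free}$, which is bounded by the Cauchy--Schwarz inequality. This proves (i); the method is standard \cite{wang}. A steady state is tame by Eq.~(\ref{split}), so $\|h\|_p\le C$. Since $Z>0$, every steady state has $h>0$, which makes it unique and hence translation invariant.

For (ii), run the steady process and a free copy for a time $t$, with the same starting point and noise. Their velocities differ by the integral in Eq.~(\ref{split}), begun at time zero. Insert $\gd U'(x_j)=dU(x_j)/ds-w_jU'(x_j)$ and integrate by parts. The two copies then have mean separation $O(1/\gd)$ at fixed $t$, and they share the same $\varphi$.

Continue for a further time $\epsilon$. Switching off $U$ during that time costs at most $C\sqrt\epsilon$ in total variation, by Girsanov's formula and Pinsker's inequality. The free kernels from the two points are Gaussians of equal covariance, and differ in total variation by at most $C_\epsilon$ times the separation. Thus
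\[
\|h-1\|_1\le C\sqrt\epsilon+C_{\epsilon,t}/\gd+\|k_{t+\epsilon}-1\|_1.
\]
Let $\gd\to\infty$, then $t\to\infty$, then $\epsilon\to0$. Interpolation with the bounds on $\|h\|_p$ gives (ii).

\emph{B. The weight of a stopping history.} Let the starting point of $Y$ be random, with the angles $x_j$, $j\ne0$, uniform and independent of all other variables. Suppose that $w+\gd\chi(0)$ is a sub-Gaussian vector plus a vector bounded by $\beta$, where $1\le\beta\le C\sqrt{\gd}$. Choose $t=t_1+\lambda^{-1}\ln\gd$. We claim that $h(Y(t))\to1$ in mean square, and that
\begin{align}
TG={}&\sqrt{\pi I\gd/6}\;U^{(1/2)}(x_0)-\tfrac{17}{27}U(x_0)\nonumber\\
&-\tfrac13[U(x_1)+U(x_{-1})]+{\cal E},
\label{lemma}\\
|{\cal E}|\le{}&C\big(|v_0|\ln\gd+\beta\gd^{-1/4}\big)+{\cal E}',\quad\|{\cal E}'\|\to0.\nonumber
\end{align}

Write $W=-\gd\chi(s)+n(s)$, so that $\dot X_j=-\gd m_j-n_j$. The vector $n$ obeys the same equation as $W$. At every $s$ it is therefore sub-Gaussian, apart from a part bounded by $C\beta$. The initial condition has decayed by a factor $1/\gd$ at time $t-t_1$, so $Y(t-t_1)$ is tame. By (i) and (ii), $\av{[h(Y(t))-1]^2}\le C\|h-1\|_4^2\to0$.

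To evaluate Eq.~(\ref{G}), set $s_0=\gd^{-1/4}$, and $s_j=0$ for $j\ne0$. For $s\ge s_j$ we use the identity (suppressing $j$)
\[
\gd U'(X)=-\Big(\frac1m-\frac{n}{\gd m^2}\Big)\frac{dU(X)}{ds}+\frac{n^2U'(X)}{\gd m^2}.
\]
Integrate by parts. In the resulting term $\int U\,d(1/m)$, substitute $U=-(d\hat U/ds+nU)/\gd m$, where $\hat U$ is a periodic primitive of $U$, and integrate by parts again. This gives
\begin{equation}
\gd\!\int_{s_j}^t\!U'(X_j)\,ds=\frac{U(X_j(s_j))}{m_j(s_j)}-\frac{U(X_j(t))}{m_j(t)}+{\cal R}_j.
\label{late}
\end{equation}
With $\hat s=\min[1,\max(s,s_0)]$, the remainder obeys
\begin{align*}
\gd|{\cal R}_j|/C\le{}&s_0^{-3}+s_0^{-2}\big(|n(s_j)|+|n(t)|\big)+|{\cal M}_j|\\
&+\int_0^t\Big(\frac{1+|n|}{\hat s^3}+\frac{|n|^2}{\hat s^2}\Big)ds.
\end{align*}
Here ${\cal M}_j$ is the martingale part of $\int U\,dn_j/m_j^2$, with quadratic variation at most $C\gd^{3/4}$. Also $\int\hat s^{-3}ds\le C\gd^{1/2}$ and $\int\hat s^{-2}ds\le C\gd^{1/4}$. By the triangle inequality, $|{\cal R}_j|$ is at most $C\beta\gd^{-1/4}$ plus a term of norm $O(\gd^{-1/2})$.

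There remains the interval $s<s_0$ for gap 0. Let $A(s)=\int_0^sm_0$ and $\tilde x(s')=x-\gd[A(s')-A(s)]$, and define
\[
\Phi(x,s)=\gd\int_s^{s_0}U'(\tilde x(s'))\,ds'+\frac{U(\tilde x(s_0))}{m_0(s_0)}.
\]
Along the path, $d\Phi(X_0,s)/ds=-\gd U'(X_0)-n_0\partial_x\Phi$. Hence
\begin{align}
&\gd\int_0^{s_0}U'(X_0)\,ds+\frac{U(X_0(s_0))}{m_0(s_0)}\nonumber\\
&\qquad=\Phi(x_0,0)-\int_0^{s_0}n_0\,\partial_x\Phi\,ds.
\label{early}
\end{align}
The definition gives $|\partial_x\Phi|\le C\gd$. An integration by parts gives $|\partial_x\Phi|\le2M/m_0(s)$, because $m_0$ increases. So $|\partial_x\Phi|\le C/(s+1/\gd)$. Now $n_0(0)=v_0$, and $|n_0(s)-v_0|$ is at most $C\beta s$ plus a term of norm $C\sqrt s$. The last integral in Eq.~(\ref{early}) therefore obeys the bound claimed for ${\cal E}$.

To find $\Phi(x,0)$, use $A$ as the integration variable. Then $\Phi$ is linear in $1/m_0$, and Eq.~(\ref{m0}) gives
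\[
1/m_0=\sqrt{I/6A}+10/27+f(A),
\]
where $f(0)=0$ and $f$ has total variation $O(s_0)$. The constant contributes $\frac{10}{27}U(x)$ exactly. Integrating by parts, $f$ contributes $O(s_0)$. With $y_0=\gd A(s_0)\ge\kappa\gd^{1/2}$, the first term contributes
\[
\sqrt{\frac{I\gd}6}\left[\int_0^{y_0}\frac{U'(x-y)}{\sqrt y}\,dy+\frac{U(x-y_0)}{\sqrt{y_0}}\right].
\]
Two integrations by parts in the tail of Eq.~(\ref{half}) show that the bracket equals $\sqrt\pi\,U^{(1/2)}(x)+O(y_0^{-3/2})$. Thus
\[
\Phi(x,0)=\sqrt{\pi I\gd/6}\;U^{(1/2)}(x)+\tfrac{10}{27}U(x)+O(\gd^{-1/4}).
\]
Insert Eqs.~(\ref{late}) and (\ref{early}) into Eq.~(\ref{G}). We have $m_j(t)=1+O(1/\gd)$ and $m_{\pm1}(0)=3/2$, while $m_j(0)=1$ for more distant gaps. Equation~(\ref{lemma}) follows.

\emph{C. Gates of zero width.} By Rice's formula \cite{rice}, $J^-=\int\delta(x_0-z)\max(-v_0,0)\,h\,d\mu$. For $h=1$ this is a Gaussian integral,
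\[
J^-_{\rm free}\simeq(T/\pi I)^{3/2}\,\gd^{-2}\,e^{-I\gd^2/4T}.
\]
So $J^-/J^-_{\rm free}$ is the average of $h$ over the free backward flux. In that distribution $w+\gd\chi(0)$ equals $v_0\chi(0)$ plus a centred Gaussian vector. The speed $|v_0|$ has density proportional to $|v_0|\exp[-I(2\gd|v_0|+v_0^2)/4T]$, so it is sub-Gaussian and $\|v_0\|\le C/\gd$. Part B applies with $\beta=1$ and gives $\|{\cal E}\|\to0$. Hence $e^{{\cal E}/T}h(Y(t))\to1$ in mean. Averaging Eq.~(\ref{fk}) over $x_{\pm1}$ yields the factor $\Lambda^2$. This proves law 3, and with it law 2 for $\ell=0$.

\emph{D. Gates of finite width.} Let $D_\tau=\int_0^\tau v_0\,ds$ and $\delta=\gd^{-2}$. Let $\Omega_\tau$ be the event that $|x_0(0)-z_+|\le\delta$ and $|D_\tau+\ell|\le2\delta$. Let $\Omega'_\tau$ be the part of it with $x_0(0)\ge z_+$ and $D_\tau\le-\ell-\delta$. Then
\begin{equation}
\frac{P(\Omega'_\tau)}{\tau}\le J^-\le\gd^8\int_0^\infty P(\Omega_{\tau'})\,d\tau'+Ce^{-\kappa\gd^4}.
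\label{sandwich}
\end{equation}
The lower bound holds because $\Omega'_\tau$ forces a passage within $[0,\tau]$. For the upper bound, consider a passage with $|v_0|\le\gd^2$ throughout. It realizes a time translate of $\Omega$ for every initial time in its first $\gd^{-4}$ and every final time in its last $\gd^{-4}$. Different passages give disjoint sets of such pairs. Faster passages give the last term, because a unit time interval meets at most $2+\sup|v_0|/\ell$ passages, and $\sup|w_0|$ is sub-Gaussian by Eq.~(\ref{split}).

For $U=0$, $D_\tau$ is Gaussian, and the value $-\ell$ has exponent
\[
S(\tau)=\frac{I(\gd+\ell/\tau)^2}{4T\bar\chi},\qquad\bar\chi=2\int_0^1(1-u)\chi_0(u\tau)\,du.
\]
Here $\bar\chi=1-\tau/I+O(\tau^2)$, and $1/\bar\chi\ge1+\kappa\tau$ for all $\tau$. Put $\tau_*=\sqrt{2I\ell/\gd}$. For $\tau$ of order $\tau_*$,
\[
S=\frac{I\gd^2}{4T}+\frac{\gd^2\tau_*}{4T}\Big(\frac{\tau}{\tau_*}+\frac{\tau_*}{\tau}\Big)+O(\gd),
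\]
and this remains a lower bound for smaller $\tau$. So $S$ exceeds its minimum $S_{\min}$ by at least $\kappa\gd^{11/10}$ outside the window $|\tau/\tau_*-1|\le\gd^{-1/5}$.

Since $|r|\le C$, the interacting system has $P(\Omega_\tau)\le e^{-(1-C/\gd)S(\tau)}$. Durations outside the window therefore contribute at most $\exp(-S_{\min}-\kappa\gd^{11/10})$ to Eq.~(\ref{sandwich}). Inside the window, both events have free probability $e^{-S(\tau)+O(\ln\gd)}$. Their true probability is that value multiplied by the conditional free average of $h(x(0),w(0))\,Z$, where
\[
\ln Z=-\frac1{2T}\int_0^\tau U'\cdot dN+O(\tau)
\]
and $dN=\B^{-1}dw+w\,ds$ is the free noise.

Given $D_\tau$, the process $w$ is Gaussian with no more than its unconditioned variance. Its mean is
\[
-\frac{\gd-D_\tau/\tau}{\tau\bar\chi}\int_0^\tau\chi(|s-s'|)\,ds'=-\gd\chi(0)+O(\gd^{1/2}).
\]
Put $u=s/\tau$. Using Eq.~(\ref{m0}) and $\dot\chi=-\B\chi$, the conditional means in the window are
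\begin{align*}
\av{v_0}&=-6\ell\,u(1-u)/\tau+O(\gd^{3/10}),\\
\av{\dot N}&=-2\gd(1-u)\chi(0)+O(\gd^{1/2}).
\end{align*}

The conditioned noise is a Brownian motion plus the bridge drift $\phi(s)\int_s^\tau\phi\cdot dN/\int_s^\tau|\phi|^2$, where $\phi_j(s)=(1-e^{-\B(\tau-s)})_{j0}$. This drift is Gaussian, with mean $\av{\dot N}$ and standard deviation $O((\tau-s)^{-1/2})$. Replacing $dN$ by its mean thus changes $\ln Z$ by a term of norm $O(\sqrt\tau)$. The gaps $\pm1$ move at speed $3\gd/2+O(\gd^{1/2})$, so they contribute $O(1)$ after an integration by parts. Gap 0 follows $x_*(u)$ to within $O(\gd^{-1/5})$, plus $\tau$ times a sub-Gaussian variable. Hence
\[
T\ln Z=\gd\tau_*\int_0^1(1-u)U'(x_*(u))\,du+O(\gd^{3/10}),
\]
apart from a sub-Gaussian term.

Part B applies to $h$, with $\beta=C\sqrt{\gd}$ and with $v_0$ equal to $O(\gd^{3/10})$ plus a Gaussian variable of bounded variance. Since $\gd\tau_*=\sqrt{2I\ell\gd}$, we obtain $G+\ln Z=\sqrt{I\gd}\,{\cal W}/T+{\cal E}''$, where $\ln\av{e^{2|{\cal E}''|}}=O(\gd^{1/3})$. Writing $h_t=h(Y(t))$, the Cauchy--Schwarz inequality gives
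\[
\frac{\av{h_t^{1/2}}^2}{\av{e^{-{\cal E}''}}}\le\av{e^{{\cal E}''}h_t}\le\av{e^{2{\cal E}''}}^{1/2}\av{h_t^2}^{1/2},
\]
and $h_t\to1$ in mean square. Use the minimizer of $S$ on the left of Eq.~(\ref{sandwich}). Both bounds then give
\[
\ln J^-=-S_{\min}+\sqrt{I\gd}\,{\cal W}/T+O(\gd^{1/3}).
\]
Subtracting the same result for $U=0$ proves law 2.

\emph{E. The long massless chain.} At $I=0$,
\[
\dot x_j=\gd+\overline{U'}-U'(x_j)+\sqrt{2T}(\xi_j-\bar\xi),
\]
where bars denote averages along the chain. This is a mean-field system with smooth coefficients. As $L\to\infty$, every limit point of its stationary empirical density $\varrho(x,t)$ is a stationary process that solves the Fokker--Planck equation with torque $\gd+\int U'\varrho\,dx$ \cite{sznitman}. It suffices to show that all solutions converge to the $\rho$ of Eq.~(\ref{massless}). (The analogous equation with a confining potential is treated in Ref.~\cite{eberle}.)

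Equation~(\ref{massless}) reads
\[
\rho(x)=\frac JT\int_0^\infty e^{[U(x+y)-U(x)-Fy]/T}dy.
\]
Normalization thus makes $\gd$ a strictly increasing function of $F$. Dividing $J=(F-U')\rho-T\rho'$ by $\rho$ and integrating gives $2\pi F=J\int dx/\rho\ge4\pi^2J$, so $F\ge\gd$. Bounding $|U(x+y)-U(x)|$ by $\Delta U$ or by $My$, we find
\[
|2\pi\rho-1|\le\varepsilon\equiv\min\Big(e^{2\Delta U/T}-1,\ \frac{2M}{\gd-M}\Big),
\]
where the second entry is used only for $\gd>M$. The same bound holds for the stationary density $\tilde\rho$ of the diffusion with the opposite drift, $U'-F$.

Write $\varrho=\rho+\Psi'$ with $\int\Psi\,dx=0$. Then
\[
\partial_t\Psi=T\Psi''-(F-U')\Psi'-\delta F\,(\rho+\Psi'),
\]
where $\delta F=\int U'\Psi'dx$; this equation conserves $\int\Psi\,dx$. We have $|\delta F|\le2M$, and also $\delta F^2\le2\pi M^2\int\Psi'^2$. Using $\int\Psi^2\le\int\Psi'^2$, we obtain for $\varepsilon<1$
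\begin{align*}
\pi\frac{d}{dt}\int\tilde\rho\Psi^2={}&-2\pi T\!\int\tilde\rho\Psi'^2-\delta F\!\int(2\pi\tilde\rho-1)\Psi\Psi'\\
&-\frac{\delta F}{2\pi}\int(4\pi^2\tilde\rho\rho-1)\Psi\\
\le{}&-[T-\varepsilon(T+5M)]\int\Psi'^2.
\end{align*}
All solutions therefore converge exponentially to $\rho$ if $\varepsilon<T/(T+5M)$. This holds at every $\gd$ for large $T$, and at every $T$ for $\gd>3M+10M^2/T$. The torque then tends to $F$, and the path of a gap converges to the tilted diffusion. The drift is bounded, so the passage counts for $\ell>0$ are uniformly integrable, and their means converge to Eq.~(\ref{massless}).

\end{document}
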